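\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm,scrextend}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}
\DeclareMathOperator{\divv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title{Maxwell--Stefan limit for a Boltzmann gas mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the nonlinear Maxwell--Stefan equations from the Boltzmann equations for a mixture of cut-off Maxwell molecules whose composition varies by an amount of order one. The main result concerns plane flows between reflecting walls, with arbitrary masses and arbitrary data of finite entropy. As long as the Maxwell--Stefan solution is smooth and positive, the relative entropy is bounded by a multiple of its initial value plus the square of the Knudsen number, and this order is optimal. The estimate holds for global renormalised solutions, which we construct. The critical term is the product of density and pressure. It is not dominated by the entropy and is controlled by a separate pressure estimate. For a special class of cross-sections, which realises all friction coefficients, we also prove convergence in three space dimensions for all times.
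\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When $N\geq 2$ gases interdiffuse at uniform pressure and temperature, their mole fractions $c_i$ and molar fluxes $F_i$ are commonly described by the Maxwell--Stefan equations
\begin{align}\label{MS}
\begin{split}
&\partial_t c_i+\divv F_i=0\,,\qquad \nabla c_i=-\sum_{k=1}^N\kappa_{ik}\,(c_k F_i-c_i F_k)\,,\\
&\sum_{i=1}^N c_i=1\,,\qquad \sum_{i=1}^N F_i=0\,,
\end{split}
\end{align}
with friction coefficients $\kappa_{ik}=\kappa_{ki}>0$. Local smooth solutions and global weak solutions exist, see \cite{Bot11}, \cite{JS13}. On the kinetic level, the mixture obeys the Boltzmann equations
\begin{align}\label{BE}
\partial_t f_i+\frac1\eps\, v\cdot\nabla f_i=\frac1{\eps^2}\sum_{k=1}^N Q_{ik}(f_i,f_k)\,,
\end{align}
written here on the time scale of diffusion, with Knudsen number $\eps\ll1$.

The passage from \eqref{BE} to \eqref{MS} was performed formally for Maxwell molecules in \cite{BGS15}, and for other cross-sections in \cite{BGP17}, \cite{HS17}. These derivations postulate that each $f_i$ remains a local Maxwellian. The closest rigorous results known to us are those of Bondesan and Briant \cite{BB21} and, for the Fick form of the fluxes, of Briant and Grec \cite{BG23}. They cover three space dimensions and hard potentials, but they concern smooth solutions whose concentrations are constant up to $O(\eps)$. In that regime the nonlinearity of \eqref{MS} is invisible at leading order. The theory of diffusive limits for renormalised solutions \cite{BGL93}, \cite{GSR04} likewise deals with small fluctuations about a uniform state. To our knowledge, it has been open whether \eqref{MS} follows from \eqref{BE} when the composition varies by order one, even for flows that depend on a single coordinate.

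We settle this question for plane flows of Maxwell molecules (Theorem \ref{main}). This is the geometry of the Loschmidt diffusion cell, and it is the one in which the closure $\sum_iF_i=0$ follows from the conservation of mass. If $\cH(t)$ is the entropy of $f$ relative to the Maxwellians with densities $c_i$, then
\begin{align*}
\cH(t)\leq C\,(\cH(0)+\eps^2)
\end{align*}
as long as $c$ is smooth and positive. There is no restriction on the number of species, the masses or the amplitude of $c$, and the kinetic data need only have finite entropy.

Two obstacles arise. First, the entropy controls the molecular flux only before division by $\eps$, so that convection of the composition contributes a term of size $\cH/\eps$ to the derivative of $\cH$. Large temperature variations cause a similar difficulty in the low Mach-number limit \cite{Ala06}, \cite{GJJO26}, and for smooth diffusion waves of a single gas \cite{HWWY16}. We remove this term by evaluating $c$ at the molar Lagrangian coordinate of the kinetic solution. The second obstacle is the price for doing so. The fluxes become quadratic in $f$, and after using the entropy production we are left with the product of density and pressure. The entropy does not even guarantee its integrability.

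Here we use the idea of Druet's study \cite{Dru22} of the incompressible limit for fluid mixtures, where the relative energy also fails to dominate the pressure. In Section 6.1 of that paper the momentum balance is tested with a field of prescribed divergence, built from the density. This bounds the pressure on the \emph{residual set}, where the solution is far from its limit, by quantities that fit into the Gronwall argument (see also \cite{FLN18}, and \cite{FN17} for essential and residual sets). Our Proposition \ref{pressure} is the kinetic counterpart. In one dimension the test produces a relative version of the interaction functional of Bony \cite{Bon87} and Cercignani \cite{Cer95}. We also borrow the modulation of the entropy by the limit velocities from \cite{LT13}, and the use of a sharp lower bound for the entropy production from \cite{BGL93}.

The result has three limitations. It applies to the renormalised solutions obtained by mollifying the collisions in space, and to solutions with bounded mass and energy densities, but we do not prove it for every renormalised solution. We do not treat hard spheres, for which the Dufour effect is expected to make the limit non-isothermal. In several dimensions we prove convergence only for special cross-sections (Theorem \ref{special}).

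The sections \ref{KIN} and \ref{CLOS} describe the kinetic model and the formal limit. The assumptions and theorems are stated in Section \ref{RES} and proved in the sections \ref{EASY} and \ref{PLANE}. The appendix contains the construction of solutions and the derivation of two balance relations.

\section{Kinetic description of a gas mixture}\label{KIN}

The molecules of the $i^{\rm th}$ species have mass $m_i>0$ and velocity $v\in\R^3$. The reference temperature is one, and $M_i(v):=(m_i/2\pi)^{3/2}e^{-m_i|v|^2/2}$. For a pair of species $i,k$ and $\sigma\in S^2$ we let
\begin{gather*}
m_{ik}=\frac{m_im_k}{m_i+m_k}\,,\quad V=\frac{m_iv+m_kv_*}{m_i+m_k}\,,\quad z=v-v_*\,,\quad z'=|z|\,\sigma\,,\\
v'=V+\frac{m_{ik}}{m_i}\,z'\,,\quad v_*'=V-\frac{m_{ik}}{m_k}\,z'\,,\quad \cos\vartheta=\sigma\cdot\frac{z}{|z|}\,.
\end{gather*}
For Maxwell molecules, the collision operator is
\begin{align*}
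Q_{ik}(f,g)(v)=\int_{\R^3}\int_{S^2}b_{ik}(\cos\vartheta)\,\big(f(v')g(v_*')-f(v)g(v_*)\big)\,d\sigma dv_*\,,
\end{align*}
and its gain part is called $Q^+_{ik}$. We define the constants
\begin{align*}
\nu_{ik}=\int b_{ik}\,d\sigma\,,\quad \beta_{ik}=\int b_{ik}(1-\cos\vartheta)\,d\sigma\,,\quad \gamma_{ik}=\frac32\int b_{ik}\sin^2\vartheta\,d\sigma\,,\quad \kappa_{ik}=m_{ik}\beta_{ik}\,.
\end{align*}
Averaging over the azimuth of $\sigma$ shows that
\begin{align}\label{angular}
\begin{split}
&\int b_{ik}\,(z'-z)\,d\sigma=-\beta_{ik}\,z\,,\qquad \int b_{ik}\,|z'-z|^2\,d\sigma=2\beta_{ik}|z|^2\,,\\
&\int b_{ik}\,(z_1'^2-z_1^2)\,d\sigma=\gamma_{ik}\Big(\frac{|z|^2}3-z_1^2\Big)\,.
\end{split}
\end{align}

We write $\la\cdot\ra$ for the integral with respect to $b_{ik}\,d\sigma dvdv_*$. The involution $(v,v_*,\sigma)\mapsto(v',v_*',z/|z|)$ preserves this measure, as well as $V$, $|z|$ and $E:=m_i|v|^2+m_k|v_*|^2$. A function $\lambda(v,v_*,\sigma)$ is called \emph{antisymmetric} if the involution changes its sign. With $a=f(v)g(v_*)$ and $a'=f(v')g(v_*')$, the entropy production is given by
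\begin{align*}
d_{ik}(f,g):=\frac14\Big\la(a'-a)\ln\frac{a'}a\Big\ra\,,\qquad D(f):=\sum_{i,k}d_{ik}(f_i,f_k)\,.
\end{align*}
\begin{lemma}\label{CS}
If $\lambda$ is antisymmetric and $\la a\lambda^2\ra<\infty$, then $\la a\lambda\ra^2\leq d_{ik}\,\la a\lambda^2\ra$. In particular, $d_{ik}\geq2\la a\lambda\ra-\la a\lambda^2\ra$.
\end{lemma}
\begin{proof}
We have $2\la a\lambda\ra=\la(a-a')\lambda\ra$ and $\la(a+a')\lambda^2\ra=2\la a\lambda^2\ra$. It remains to apply the Cauchy--Schwarz inequality and $(a'-a)\ln(a'/a)\geq2(a'-a)^2/(a+a')$.
\end{proof}

\section{The closure: $\sum_iF_i=0$ vs.\ $\divv\sum_iF_i=0$}\label{CLOS}

The relevant moments are
\begin{align*}
n_i=\int f_i\,dv\,,\quad j_i=\int vf_i\,dv\,,\quad \mathbb P_i=m_i\int v\otimes v\,f_i\,dv\,,\quad W_{ik}=\frac{n_k\,j_i-n_i\,j_k}{\eps}\,.
\end{align*}
Since $m_i(v'-v)=m_{ik}(z'-z)$, the equations \eqref{BE} and \eqref{angular} formally imply that
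\begin{align}\label{moments}
\eps\,\partial_tn_i+\divv j_i=0\,,\qquad \eps\,m_i\,\partial_tj_i+\divv\mathbb P_i=-\sum_k\kappa_{ik}W_{ik}\,.
\end{align}
Suppose that $f_i\to c_iM_i$ and $j_i/\eps\to F_i$. Then the first line of \eqref{MS} follows, and the total pressure $\sum_ic_i$ is constant. This is an incompressibility constraint of the type studied in \cite{Dru22}. The mass density $\sum_im_ic_i$ is in general not constant, and the barycentric velocity is not solenoidal.

The constraint yields only $\divv\sum_iF_i=0$. For plane flows between impermeable walls, this is equivalent to $\sum_iF_i=0$. In several dimensions, one expects the solenoidal field $\sum_iF_i$ to solve an additional equation of Navier--Stokes type, see the formal analysis in \cite{TA01}.

\section{Notations, assumptions and statement of the results}\label{RES}

{\bf Notations:} Except in Theorem \ref{special} and its proof, we consider plane flows. Then $x\in\Omega:=]0,1[$, the transport term is $v_1\partial_x$, and the walls reflect specularly. As usual, the boundary condition is expressed by extending $f$ to $\T:=\R/2\mathbb Z$ via
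\begin{align}\label{sym}
f_i(t,-x,-v_1,v_2,v_3)=f_i(t,x,v)\,.
\end{align}
We write $\int dx$ for $\frac12\int_\T dx$, which equals $\int_\Omega dx$ on even functions, and $Q_T=]0,T[\times\Omega$. The symbols $j_i$ and $W_{ik}$ now denote first components, and
\begin{gather*}
p_i=m_i\int v_1^2f_i\,dv\,,\quad p=\sum_ip_i\,,\quad n=\sum_in_i\,,\quad j=\sum_ij_i\,,\\
\varrho=\sum_im_in_i\,,\quad \fm=\sum_im_ij_i\,.
\end{gather*}
The relative entropy, which at temperature one is also the relative free energy, is
\begin{align*}
h(f):=\sum_i\int\Big(f_i\ln\frac{f_i}{c_iM_i}-f_i+c_iM_i\Big)dv\,,\qquad \cH(t):=\int h(f)\,dx\,.
\end{align*}

\subsection{Assumptions for the cross-sections and the data}

Throughout the paper we assume (A). The condition (A$'$) is used only in Theorem \ref{special}.
\begin{labeling}{(A44)}
\item[(A)] The functions $b_{ik}=b_{ki}\in L^1(-1,1)$ are nonnegative and $\nu_{ik}>0$.
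\item[(A$'$)] All masses equal one, and the even part $b(y):=\frac12(b_{ik}(y)+b_{ik}(-y))$ is independent of $i$ and $k$.
\end{labeling}
Every symmetric family $\kappa_{ik}>0$ can be realised under (A$'$). Indeed, take $b$ even and supported in $\{|y|\geq1-\eta\}$, with $\int b\,d\sigma=\nu$, and let $b_{ik}(y)=b(y)(1-\alpha_{ik}\operatorname{sign}y)$. As $\alpha_{ik}$ ranges over $[-1,1]$, the coefficient $\kappa_{ik}$ covers $[\nu\eta/2,\,\nu(1-\eta/2)]$.

For plane flows, the data and the limit are subject to the following conditions.
\begin{labeling}{(A44)}
\item[(B)] The data $f_i^0\geq0$ satisfy \eqref{sym}, $\cH(0)<\infty$, and $\iint f_i^0\,dvdx=\int c_i(0,x)\,dx$.
\item[(C)] The pair $(c,F)$ solves \eqref{MS} on $[0,T]\times\T$, with $c$ even and $F$ odd in $x$. Moreover, $c\in C([0,T];C^4(\T))$ and $\min_ic_i\geq r_0>0$.
\end{labeling}
For smooth, even and positive initial compositions, (C) is valid for some $T>0$ by the parabolic theory of \cite{Bot11}. If $N=2$, then \eqref{MS} reduces to the heat equation and (C) is valid for every $T$.

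\subsection{Solution concept}

For $0<\ell<1$ we let $\omega_\ell:=\ell^{-1}1_{]-\ell/2,\ell/2[}$ and $\chi_\ell:=\omega_\ell*\omega_\ell$. For $\ell=0$, both denote the Dirac mass. Following Morgenstern \cite{Mor55}, we consider
\begin{align}\label{BEl}
\partial_tf_i+\frac1\eps\,v_1\partial_xf_i=\frac1{\eps^2}\sum_kQ_{ik}(f_i,\chi_\ell*f_k)\,,\qquad f(0)=f^0\,,
\end{align}
where the convolution acts on $x$. For $\ell=0$ this is \eqref{BE}. We abbreviate $\iint_\ell\Psi:=\frac12\int_\T\int_\T\chi_\ell(x-x_*)\Psi\,dx_*dx$. The entropy inequality for \eqref{BEl} reads
\begin{align}\label{entropy}
\sum_i\iint f_i\ln\frac{f_i}{M_i}\,dvdx\,\Big|_0^t+\frac1{\eps^2}\int_0^tD^\ell\,d\tau\leq0\,,\qquad D^\ell:=\sum_{i,k}\iint_\ell d_{ik}\big(f_i(x),f_k(x_*)\big)\,.
\end{align}
In Appendix \ref{EXI} we show that for $\ell>0$ there is a unique global solution $f^\ell$ of finite energy, and that it satisfies \eqref{entropy}. Along a subsequence $\ell\to0$, the $f^\ell(t)$ converge weakly in $L^1$ for all $t$. Every such limit is a renormalised solution to \eqref{BE} in the sense of \cite{DL89}.

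We call a solution to \eqref{BE} \emph{admissible} if it is of one of two types:
\begin{enumerate}[(I)]
\item a limit of the $f^\ell$ as just described;
\item a nonnegative distributional solution, weakly continuous in time, that satisfies \eqref{sym}, \eqref{entropy} with $\ell=0$, and $\int(1+|v|^2)f_i\,dv\in L^\infty(Q_T)$.
\end{enumerate}
Admissible solutions therefore exist for all data subject to (B) and all $\eps>0$.

\subsection{Convergence results}

We begin with the simple case (A$'$), in which the total pressure remains exactly constant.
\begin{theo}\label{special}
Assume {\rm (A)} and {\rm (A$'$)}, and let $M$ be the common Maxwellian. Let $c_i^0\geq0$ be measurable on $\R^3/\mathbb Z^3$ with $\sum_ic_i^0=1$. Then \eqref{BE} has a unique global solution such that $f_i\geq0$, $\sum_if_i=M$ and $f_i(0)=c_i^0M$. Every sequence $\eps\to0$ has a subsequence for which $n_i\to c_i$ strongly and $j_i/\eps\to F_i$ weakly in $L^2$ on bounded time intervals. The limit is a global weak solution to \eqref{MS} with data $c^0$.
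\end{theo}
In the main result, the masses and the angular cross-sections are arbitrary.
\begin{theo}\label{main}
Assume {\rm (A)} and {\rm (C)}. There are $C,\eps_0>0$, depending only on $T$, $r_0$, the norm of $c$ in {\rm (C)} and the numbers $m_i,\beta_{ik},\gamma_{ik}$, with the following property. Let $0<\eps\leq\eps_0$, let $f^0$ satisfy {\rm (B)}, and put $\cH_0:=\cH(0)+\eps^2$. Then every admissible solution obeys
\begin{gather}
\sup_{0\leq t\leq T}\cH(t)\leq C\,\cH_0\,,\label{R1}\\
\sup_{0\leq t\leq T}\iint(1+|v|^2)\,|f_i-c_iM_i|\,dvdx\leq C\,(\sqrt{\cH_0}+\cH_0)\,,\label{R2}\\
\|W_{ik}-(c_kF_i-c_iF_k)\|_{L^1(Q_T)}\leq C\,(\sqrt{\cH_0}+\cH_0)\,.\label{R3}
\end{gather}
If $\cH(0)\to0$ for $\eps\to0$, then moreover $j_i/\eps\to F_i$ in distributions, and
\begin{align}\label{R4}
\liminf_{\eps\to0}\frac1{\eps^2}\int_0^T\cH\,dt\geq\sum_i\int_{Q_T}\frac{m_iF_i^2}{2c_i}\,dxdt\,.
\end{align}
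\end{theo}
\begin{rem}
\begin{enumerate}[(i)]
\item For a gas initially at rest, $f_i^0=c_i(0)M_i$, the densities, partial pressures and friction forces converge in $L^1$ at the rate $\eps$. By \eqref{R4}, the order $\eps^2$ in \eqref{R1} is optimal for every non-constant $c$.
\item The constants do not involve $\nu_{ik}$. Hence the estimates are uniform with respect to the angular cut-off.
\item The walls matter. If $f$ solves \eqref{BE} on a torus, so does $f(t,x-ut,v-\eps u)$ for constant $u$. For the data in {\rm (i)}, this changes $\cH(0)$ by $O(\eps^2)$, but changes the limit into $c(t,x-ut)$. The entropy thus does not detect a solenoidal flow of order one.
\end{enumerate}
\end{rem}

\section{Convergence for mixtures with constant total pressure}\label{EASY}

We prove Theorem \ref{special}. Under (A$'$) all $\nu_{ik}$ equal $\nu:=\int b\,d\sigma$. The substitution $\sigma\to-\sigma$ exchanges $v'$ and $v_*'$. Since $b_{ik}=b_{ki}$, it follows that
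\begin{align*}
\sum_{i,k}Q_{ik}^+(f_i,f_k)=\iint b\,\Big(\sum_if_i(v')\Big)\Big(\sum_kf_k(v_*')\Big)d\sigma dv_*\,,
\end{align*}
which equals $\nu M$ if $\sum_if_i=M$. Thus $\Gamma_i(u):=(\nu M)^{-1}\sum_kQ_{ik}^+(Mu_i,Mu_k)$ maps the set $\{u_i\geq0,\ \sum_iu_i=1\}$ into itself, and is Lipschitz continuous there in $L^\infty$. On this set, \eqref{BE} for $f=Mu$ reads
\begin{align*}
\partial_tu+\eps^{-1}v\cdot\nabla u=\eps^{-2}\nu\,(\Gamma(u)-u)\,.
\end{align*}
The contraction principle, applied to the Duhamel formula, yields a unique global solution.

If $c^0$ is bounded away from zero, so is $u$ on bounded time intervals, and we can multiply by $M\ln u_i$. Since $-\ln N\leq\sum_iu_i\ln u_i\leq0$, we obtain that
\begin{align*}
\int_0^\infty\!\!\int D(f)\,dxdt\leq\eps^2\ln N\,.
\end{align*}
Continuous dependence in $L^\infty$ and Fatou's lemma extend this bound to all $c^0$.

We apply Lemma \ref{CS} to the components of $z'-z$ and of $V\otimes(z'-z)$. Here $\la a\lambda^2\ra\leq C$, because $f_i\leq M$. We use \eqref{angular}, divide by $\beta_{ik}$ and sum over $k$. In view of $\sum_kf_k=M$, the result is
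\begin{align*}
|j_i|+|\mathbb P_i-n_i\,\mathbb I|\leq C\sqrt{D(f)}\,.
\end{align*}
Hence $j_i/\eps$ and $W_{ik}$ are bounded in $L^2$, and we can extract weak limits $F_i$ of $j_i/\eps$ and $c_i$ of $n_i$. By \eqref{moments}, the space-time field $(n_i,j_i/\eps)$ is solenoidal, and
\begin{align}\label{gradn}
\nabla n_i=-\sum_k\kappa_{ik}W_{ik}-\eps\,\partial_tj_i-\divv(\mathbb P_i-n_i\mathbb I)
\end{align}
is relatively compact in $W^{-1,2}_{\rm loc}$. As in \cite{LT97}, we apply the div--curl lemma \cite{Mur78} to $(n_i,j_i/\eps)$ and $(n_i,0)$. It shows that $n_i^2\rightharpoonup c_i^2$, so that $n_i\to c_i$ strongly. Therefore $W_{ik}\rightharpoonup c_kF_i-c_iF_k$. We pass to the limit in \eqref{gradn}, in the mass balances, and in the identities $\sum_in_i=1$, $\sum_ij_i=0$. This proves the theorem.

\section{Convergence for plane flows with finite entropy}\label{PLANE}

In this section, $f$ is either the solution $f^\ell$ to \eqref{BEl}, or a solution of type (II), in which case $\ell=0$. A bar denotes convolution with $\omega_\ell$. By $o_\ell$ we denote quantities that tend to zero for $\ell\to0$, uniformly in $t\in[0,T]$, when $\eps$ and $f^0$ are fixed. They vanish for $\ell=0$. The constants $C$ have the dependence stated in Theorem \ref{main}, and $\eps\leq1$.

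For the limit solution we introduce
\begin{gather*}
\mu_i:=\ln c_i\,,\quad U_i:=F_i/c_i\,,\quad U_{ik}:=U_i-U_k\,,\quad W_{ik}^\infty:=c_ic_kU_{ik}\,,\\
\varrho^\infty:=\sum_im_ic_i\,,\quad \fm^\infty:=\sum_im_iF_i\,.
\end{gather*}
On these functions, a prime means $\partial_x$ and a dot means $\partial_t$. The algebraic relations in \eqref{MS} determine $U$ as a smooth function of $c$ and $c'$. Thus (C) bounds $U$, $\mu'$ and $\dot\mu$ in $C^2(\T)$, and $\dot U$ in $C^1(\T)$. Moreover, \eqref{MS} implies that
\begin{gather}
\sum_ic_i\mu_i'=\sum_ic_iU_i=0\,,\qquad \mu_i'=-\sum_k\kappa_{ik}c_kU_{ik}\,,\qquad \dot\mu_i+U_i\mu_i'+U_i'=0\,,\label{id1}\\
\Sigma:=\frac12\sum_{i,k}\kappa_{ik}c_ic_kU_{ik}^2=-\sum_ic_i'\,U_i=\sum_ic_i\,U_i'\,.\label{id2}
\end{gather}

\subsection{Relative energy inequality}

We define the molar Lagrangian coordinate, its deviation from $x$, and the test function for the pressure estimate via
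\begin{align*}
Y(t,x):=\int_0^x\chi_\ell*n\,dy\,,\qquad s:=Y-x\,,\qquad Z(t,x):=\int_0^x(\chi_\ell*\varrho-\varrho^\infty)\,dy\,.
\end{align*}
By (B) and the conservation of mass, $s$ and $Z$ are odd functions on $\T$, and $|s|\leq1$. The functional to be estimated is
\begin{align*}
\cE(t):=\sum_i\iint f_i\ln\frac{f_i}{c_i(t,Y)\,M_i}\,dvdx\,.
\end{align*}
\begin{lemma}\label{equiv}
We have $C^{-1}\cH\leq\cE\leq C\,\cH$ and
\begin{align}\label{small}
|s|_{L^\infty}+\sum_i|j_i|_{L^1}\leq C\sqrt\cH\,,\qquad |Z|_{L^\infty}\leq C\sqrt\cH+o_\ell\,,\qquad\int h(\bar f)\,dx\leq\cH+o_\ell\,.
\end{align}
\end{lemma}
\begin{proof}
The families $(f_i)$, $(c_iM_i)$ and $(c_i(Y)M_i)$ all have total mass one. By Pinsker's inequality, $\sum_i|n_i-c_i|_{L^1}\leq\sqrt{2\cH}$ and $\sum_i|n_i-c_i(Y)|_{L^1}\leq\sqrt{2\cE}$. Since $|s|_{L^\infty}\leq|n-1|_{L^1}$ and $c$ is Lipschitz continuous,
\begin{align*}
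|s|_{L^\infty}+\sum_i|n_i-c_i|_{L^1}\leq C\sqrt{\min\{\cH,\cE\}}\,.
\end{align*}
This also bounds $Z$. Next, $\cH-\cE=\sum_i\int n_i\,(\mu_i(Y)-\mu_i(x))\,dx$. We split $n_i=(n_i-c_i)+c_i$ and use $\sum_ic_i\mu_i'=0$ to find that $|\cH-\cE|\leq C\min\{\cH,\cE\}$.

The entropy of $f_i$ relative to $n_iM_i(v-e_1j_i/n_i)$ is nonnegative. Therefore
\begin{align}\label{kinetic}
\sum_i\frac{m_ij_i^2}{2n_i}\leq h(f)\,,
\end{align}
which yields the bound for $j_i$. The last claim follows from Jensen's inequality for $y\ln y$, and from $|\int(\bar n_i-n_i)\mu_i\,dx|\leq C\ell$.
\end{proof}

For a state $f$ at a point $(t,x)$ and a number $s$, we let
\begin{align*}
I(f,s):={}&-\frac{D(f)}{\eps^2}+\sum_{i,k}W_{ik}\big(\kappa_{ik}U_i(x)-\mu_i'(x+s)\big)-\sum_ip_i\,U_i'(x)-\sum_in_i\,\dot\mu_i(x+s)\,,\\
\cB(f):={}&\varrho\,p-\fm^2=\frac12\sum_{i,k}m_im_k\iint z_1^2\,f_i(v)f_k(v_*)\,dvdv_*\geq0\,.
\end{align*}
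The quantity $\cB$ is the density times the normal pressure in the frame of the gas. The next statement is obtained by testing the mass balances with $\mu_i(Y)$, and the momentum balances with $U_i$ and with $Z$. The proof is given in Appendix \ref{BAL}.
\begin{prop}\label{balance}
For $0\leq t\leq T$,
\begin{gather}
\Big(\cE-\eps\sum_i\int m_ij_iU_i\,dx\Big)\Big|_0^t\leq\int_0^t\!\!\int\Big(I(\bar f,s)-\eps\sum_im_ij_i\dot U_i\Big)dxd\tau+o_\ell\,,\label{REI}\\
\int_0^t\!\!\int\big(\cB(\bar f)-\varrho^\infty\bar p\big)\,dxd\tau=\eps\int\fm\,Z\,dx\,\Big|_0^t-\eps\int_0^t\!\!\int\fm\,\fm^\infty\,dxd\tau+o_\ell\,.\label{virial}
\end{gather}
\end{prop}

\subsection{Estimates for the pressure on the residual set}

We first recall a standard way of bounding moments by the entropy.
\begin{lemma}\label{bernstein}
Let $E$ be a positive definite quadratic form on $\R^d$, let $G=Ke^{-E/2}$ with $0<K\leq K_0$, and let $H=\int(a\ln(a/G)-a+G)$. If $|\psi|\leq A(1+E)$, then
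\begin{align*}
\Big|\int(a-G)\,\psi\Big|\leq C(K_0)\,|\psi|_*\sqrt H+4AH\,,\qquad |\psi|_*^2:=\int\psi^2e^{-E/4}\,.
\end{align*}
\end{lemma}
\begin{proof}
Young's inequality gives $y(a-G)\leq a\ln(a/G)-a+G+G\,y^2e^{|y|}$. We choose $y=\pm\tau\psi$ with $0<\tau\leq1/(4A)$, and obtain the bound $H/\tau+C\tau|\psi|_*^2$. Then we take $1/\tau=4A+|\psi|_*/\sqrt H$.
\end{proof}
In particular, with $h=h(f)$,
\begin{align}\label{pinsker}
\int(1+|v|^2)\,|f_i-c_iM_i|\,dv\leq C\,(\sqrt h+h)\,.
\end{align}
We can thus fix $h_0\in]0,1]$ such that
\begin{alignat}{2}
&n_i\geq r_0/2\,,\quad |n_i-c_i|+|j_i|+|p_i-c_i|\leq C\sqrt h\qquad&&\text{if }h\leq h_0\,,\label{ess}\\
&1+n+p\leq C\,h&&\text{if }h>h_0\,.\label{res}
\end{alignat}
The residual set is $\Omega_{\rm res}(t):=\{x\in\Omega:h(\bar f(t,x))>h_0\}$, and its complement in $\Omega$ is the essential set $\Omega_{\rm ess}(t)$.

\begin{prop}\label{pressure}
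For $0\leq t\leq T$,
\begin{align*}
\int_0^t\!\!\int_{\Omega_{\rm res}(\tau)}\cB(\bar f)\,dxd\tau\leq C\eps\,\big(\cH(t)+\cH(0)\big)+C\int_0^t(\cH+\eps^2)\,d\tau+o_\ell\,.
\end{align*}
\end{prop}
\begin{proof}
The function $\bar\varrho-\varrho^\infty$ has mean value zero. Hence the integrand on the left of \eqref{virial} can be replaced by
\begin{align*}
\cB(\bar f)-\varrho^\infty\bar p-(\bar\varrho-\varrho^\infty)=(\bar\varrho-\varrho^\infty)(\bar p-1)-\bar\fm^2\,.
\end{align*}
On $\Omega_{\rm ess}$, the right-hand expression is at least $-Ch(\bar f)$ by \eqref{ess}. On $\Omega_{\rm res}$, the left-hand expression is at least $\cB(\bar f)-Ch(\bar f)$ by \eqref{res}. The integral of $h(\bar f)$ and the right-hand side of \eqref{virial} are estimated by \eqref{small}.
\end{proof}

The proposition controls only the normal component $z_1$ of the relative velocity, whereas a direct use of Lemma \ref{CS} would involve all of $|z|^2$. The next lemma closes this gap, using that collisions make $z$ isotropic.
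\begin{lemma}\label{flux}
Let $f,g\geq0$ have finite mass and energy. Put $a=f(v)g(v_*)$, $A=\iint z_1^2\,a$, and suppose that $d=d_{ik}(f,g)<\infty$. Then $|\iint z_1\,a|\leq C\sqrt{A\,d}$.
\end{lemma}
\begin{proof}
We can assume that $A>0$. For $R>0$, let $\zeta=\min\{1,R^2/|z|^2\}$ and $A_R=\iint\zeta|z|^2a$. For $\lambda=\zeta\,(z_1'^2-z_1^2)$, the formulas \eqref{angular} give
\begin{align*}
\la a\lambda\ra\geq\gamma_{ik}\,(A_R/3-A)\,,\qquad \la a\lambda^2\ra\leq8\beta_{ik}R^2A_R\,.
\end{align*}
By Lemma \ref{CS}, $A_R\leq3A+CR\sqrt{dA_R}$, and thus $A_R\leq6A+CR^2d$.

On $\{|z|\leq R\}$ we apply Lemma \ref{CS} with $\lambda=1_{\{|z|\leq R\}}(z_1'-z_1)$. On $\{|z|>R\}$ we use the Cauchy--Schwarz inequality. This yields
\begin{align*}
\Big|\iint z_1\,a\Big|\leq C\sqrt{d\,A_R}+R^{-1}\sqrt{A\,A_R}\,.
\end{align*}
We choose $R^2=A/d$, or let $R\to\infty$ if $d=0$.
\end{proof}
Consequently, $|W_{ik}|\leq C\eps^{-1}\sqrt{D(f)\,\cB(f)}$. Together with Young's inequality and \eqref{res}, this shows for $h(f)>h_0$ and $|s|\leq1$ that
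\begin{align}\label{Ires}
I(f,s)\leq(n-1)\,\Sigma+s\,\Sigma'-\sum_{i,k}|W_{ik}-W_{ik}^\infty|+C\,\big(\cB(f)+h(f)\big)\,.
\end{align}
The first two terms on the right are $O(h)$ here. They are included to match the next estimate.

\subsection{Stability estimate on the essential set}

Near the limit state, the terms of order zero in $I$ must cancel, and those of order one must have zero integral.
\begin{prop}\label{essential}
There is $c_*>0$ such that, for all states with $h=h(f)\leq h_0$ and all $|s|\leq1$,
\begin{align*}
I(f,s)\leq(n-1)\,\Sigma+s\,\Sigma'-c_*\sum_{i,k}|W_{ik}-W_{ik}^\infty|^2+C\,(h+s^2+\eps^2)\,.
\end{align*}
\end{prop}
\begin{proof}
We can assume that $D(f)<\infty$. For a pair $i,k$, let $a=f_i(v)f_k(v_*)$ and $G=c_ic_kM_i(v)M_k(v_*)$. If $h_i$ is the $i^{\rm th}$ summand of $h$, the entropy of $a$ relative to $G$ equals
\begin{align*}
n_kh_i+n_ih_k+(n_i-c_i)(n_k-c_k)\leq C\,h\,.
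\end{align*}
Hence Lemma \ref{bernstein} applies on $\R^6$ with $H\leq Ch$.

{\bf The relative dissipation.} By \eqref{angular} and Lemma \ref{bernstein},
\begin{align}\label{Sik}
\begin{split}
S_{ik}:=\la a\,(z_1'-z_1)^2\ra&=2\beta_{ik}\iint z_1^2\,a+\gamma_{ik}\iint\Big(\frac{|z|^2}3-z_1^2\Big)a\\
&=\frac{2\beta_{ik}}{m_{ik}}\,c_ic_k+O(\sqrt h)\,.
\end{split}
\end{align}
With $\lambda_0:=-\frac12m_{ik}U_{ik}(z_1'-z_1)$, we define
\begin{align}\label{Rik}
\cR_{ik}:=\frac{d_{ik}}{\eps^2}-\frac2\eps\la a\lambda_0\ra+\la a\lambda_0^2\ra=\frac{d_{ik}}{\eps^2}-\kappa_{ik}U_{ik}W_{ik}+\frac{m_{ik}^2}4U_{ik}^2S_{ik}\,,
\end{align}
and $\cR:=\sum_{i,k}\cR_{ik}$. Let $\lambda$ be antisymmetric. We apply Lemma \ref{CS} to $\eps(\lambda_0+\tau\lambda)$ and optimise in $\tau\in\R$. This shows that $\cR_{ik}\geq0$ and
\begin{align}\label{relCS}
\big|\eps^{-1}\la a\lambda\ra-\la a\lambda\lambda_0\ra\big|\leq\sqrt{\cR_{ik}\,\la a\lambda^2\ra}\,.
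\end{align}
The choice $\lambda=z_1'-z_1$ and \eqref{Sik} yield
\begin{align}\label{West}
|W_{ik}-W_{ik}^\infty|\leq C\,(\sqrt\cR+\sqrt h)\,.
\end{align}

{\bf The partial pressures.} We abbreviate $X:=h+\eps^2+\sqrt{\cR\,(h+\eps^2)}$. Let $\zeta$ be the characteristic function of $\{E\leq\eps^{-2}\}$, and let $\lambda$ be one of the functions
\begin{align*}
\zeta\,(z_1'^2-z_1^2)\,,\qquad \zeta\,V_1\,(z_1'-z_1)\,.
\end{align*}
Then $\int b_{ik}\lambda^2d\sigma\leq C\zeta E^2$. The function $\int b_{ik}\lambda\lambda_0\,d\sigma$ is bounded by $C\zeta E^{3/2}$ and is odd in $(v,v_*)$, so that its integral against $G$ vanishes. We apply Lemma \ref{bernstein} to these two functions and to $(1-\zeta)E$, with $A=C\eps^{-2}$, $A=C\eps^{-1}$ and $A=1$ respectively. We find that
\begin{align*}
\la a\lambda^2\ra\leq C\Big(1+\frac h{\eps^2}\Big)\,,\quad |\la a\lambda\lambda_0\ra|\leq C\Big(\sqrt h+\frac h\eps\Big)\,,\quad \iint(1-\zeta)E\,a\leq C(h+\eps^2)\,.
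\end{align*}
Now \eqref{relCS} gives $|\la a\lambda\ra|\leq CX$. Using \eqref{angular} and removing the cut-off,
\begin{align}\label{iso}
\Big|\iint\Big(\frac{|z|^2}3-z_1^2\Big)a\Big|+\Big|\iint V_1z_1\,a\Big|\leq C\,X\,.
\end{align}
Observe that $(m_i+m_k)\iint V_1z_1\,a=p_in_k-n_ip_k+(m_k-m_i)j_ij_k$, where $|j_ij_k|\leq Ch$. We sum over $k$ and put $\theta:=p/n=1+O(\sqrt h)$. It follows that
\begin{align}\label{pi}
p_i=n_i\,\theta+O(X)\,,\qquad \iint z_1^2\,a=\frac{p_in_k}{m_i}+\frac{n_ip_k}{m_k}-2j_ij_k=\frac{n_in_k\theta}{m_{ik}}+O(X)\,.
\end{align}
By \eqref{Sik} and \eqref{iso}, $S_{ik}=2\beta_{ik}n_in_k\theta/m_{ik}+O(X)$.

{\bf The cancellations.} We eliminate $D(f)$ from $I$ by means of \eqref{Rik}, and use \eqref{pi} and $W_{ik}=-W_{ki}$. The result is
\begin{align}\label{Iexp}
\begin{split}
I={}&-\cR-\sum_{i,k}W_{ik}\big(\kappa_{ik}U_i+\mu_i'(x+s)\big)+\frac\theta2\sum_{i,k}\kappa_{ik}n_in_kU_{ik}^2\\
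&-\theta\sum_in_iU_i'-\sum_in_i\dot\mu_i(x+s)+O(X)\,.
\end{split}
\end{align}
We can write $W_{ik}=n_in_kU_{ik}+n_in_k(w_i-w_k)$, where $w_i=j_i/(\eps n_i)-U_i$ up to a common constant, chosen such that $w_1=0$. By \eqref{West} and \eqref{ess}, $|w_i|\leq C(\sqrt\cR+\sqrt h)$. The contribution of $w$ to \eqref{Iexp} is
\begin{align*}
-\sum_in_iw_i\sum_kn_k\big(\kappa_{ik}U_{ik}+\mu_i'(x+s)-\mu_k'(x+s)\big)\,.
\end{align*}
By \eqref{id1}, the inner sum vanishes if $s=0$ and $n_k=c_k$ for all $k$. Thus this contribution is $O((\sqrt\cR+\sqrt h)(\sqrt h+|s|))$. Apart from $-\cR+O(X)$, the other terms of \eqref{Iexp} add up to
\begin{align*}
&(\theta-1)\Big(\frac12\sum_{i,k}\kappa_{ik}n_in_kU_{ik}^2-\sum_in_iU_i'\Big)+\Big(\sum_kn_kU_k\Big)\Big(\sum_in_i\mu_i'(x+s)\Big)\\
&\quad-(n-1)\sum_in_iU_i\,\mu_i'(x+s)-\sum_in_i\big(\dot\mu_i(x+s)+U_i\,\mu_i'(x+s)+U_i'\big)\,.
\end{align*}
By \eqref{id1} and \eqref{id2}, each factor in the first line is $O(\sqrt h+|s|)$. Up to $O(h+s^2)$, the third term equals $(n-1)\Sigma$. The bracket in the last term vanishes for $s=0$. Differentiating the third identity in \eqref{id1}, we see that this term equals, up to $O(h+s^2)$,
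\begin{align*}
-s\sum_ic_i\,(\dot\mu_i'+U_i\mu_i'')=s\sum_i(c_i'U_i'+c_iU_i'')=s\,\Sigma'\,.
\end{align*}
Young's inequality now yields $I\leq-\cR/2+(n-1)\Sigma+s\Sigma'+C(h+s^2+\eps^2)$. The claim follows from \eqref{West}.
\end{proof}

\subsection{The convergence argument}

Since $\partial_xs=\chi_\ell*n-1$, the linear terms in \eqref{Ires} and Proposition \ref{essential} satisfy
\begin{align*}
\int\big((\bar n-1)\,\Sigma+s\,\Sigma'\big)\,dx=\int\partial_x(s\,\Sigma)\,dx+o_\ell=o_\ell\,.
\end{align*}
We define
\begin{align*}
\mathcal D(t):=\sum_{i,k}\Big(c_*\int_{\Omega_{\rm ess}(t)}|W_{ik}(\bar f)-W_{ik}^\infty|^2\,dx+\int_{\Omega_{\rm res}(t)}|W_{ik}(\bar f)-W_{ik}^\infty|\,dx\Big)\,.
\end{align*}
We insert both bounds for $I$ into \eqref{REI} and use Lemma \ref{equiv}. This gives
\begin{align*}
\cE(t)+\int_0^t\mathcal D\,d\tau\leq C\,\cH_0+C\eps\sqrt{\cH(t)}+C\int_0^t\cH\,d\tau+C\int_0^t\!\!\int_{\Omega_{\rm res}(\tau)}\cB(\bar f)\,dxd\tau+o_\ell\,.
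\end{align*}
The last integral is estimated by Proposition \ref{pressure}. If $\eps_0$ is small enough, the terms containing $\cH(t)$ are absorbed into $\cE(t)\geq\cH(t)/C$. Hence
\begin{align*}
\cH(t)+\int_0^t\mathcal D\,d\tau\leq C\,\cH_0+C\int_0^t\cH\,d\tau+o_\ell\,.
\end{align*}
The function $\cH$ is bounded in view of \eqref{entropy}, and the Gronwall lemma implies that
\begin{align*}
\sup_{0\leq t\leq T}\cH(t)+\int_0^T\mathcal D\,dt\leq C\,\cH_0+o_\ell\,.
\end{align*}
For solutions of type (II), this proves \eqref{R1} and \eqref{R3}.

For solutions of type (I) we let $\ell\to0$. The functional $\cH$ is weakly lower semicontinuous, which yields \eqref{R1}. By Proposition \ref{limit}, the moments $\bar n_i^\ell$ and $\bar j_i^\ell$ converge almost everywhere along a subsequence, and \eqref{R3} follows from Fatou's lemma. In both cases, \eqref{R2} results from \eqref{R1} and \eqref{pinsker}.

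Finally, suppose that $\cH(0)\to0$. Admissible solutions satisfy the mass balances, and $j_i$ is odd. Therefore $j_i/\eps=-\partial_t\int_0^xn_i\,dy$, which tends to $F_i$ in distributions. For $\psi_i\in C_c^\infty(Q_T)$, the bound \eqref{kinetic} gives
\begin{align*}
\eps^{-2}h(f)\geq\sum_im_i\Big(\frac{j_i}\eps\,\psi_i-\frac{n_i}2\,\psi_i^2\Big)\,.
\end{align*}
We integrate, let $\eps\to0$, and then let $\psi_i\to U_i$ in $L^2(Q_T)$. This proves \eqref{R4} and completes the proof of Theorem \ref{main}.

\begin{thebibliography}{HWWY16}

\bibitem[AC89]{AC89} L.~Arkeryd and C.~Cercignani. On the convergence of solutions of the Enskog equation to solutions of the Boltzmann equation. {\em Comm. Partial Differential Equations}, 14:1071--1089, 1989.

\bibitem[Ala06]{Ala06} T.~Alazard. Low Mach number limit of the full Navier--Stokes equations. {\em Arch. Ration. Mech. Anal.}, 180:1--73, 2006.

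\bibitem[BB21]{BB21} A.~Bondesan and M.~Briant. Stability of the Maxwell--Stefan system in the diffusion asymptotics of the Boltzmann multi-species equation. {\em Commun. Math. Phys.}, 382:381--440, 2021.

\bibitem[BG23]{BG23} M.~Briant and B.~Grec. Rigorous derivation of the Fick cross-diffusion system from the multi-species Boltzmann equation in the diffusive scaling. {\em Asymptot. Anal.}, 135:55--80, 2023.

\bibitem[BGL93]{BGL93} C.~Bardos, F.~Golse, and C.D. Levermore. Fluid dynamic limits of kinetic equations II. {\em Comm. Pure Appl. Math.}, 46:667--753, 1993.

\bibitem[BGP17]{BGP17} L.~Boudin, B.~Grec, and V.~Pavan. The Maxwell--Stefan diffusion limit for a kinetic model of mixtures with general cross sections. {\em Nonlinear Anal.}, 159:40--61, 2017.

\bibitem[BGS15]{BGS15} L.~Boudin, B.~Grec, and F.~Salvarani. The Maxwell--Stefan diffusion limit for a kinetic model of mixtures. {\em Acta Appl. Math.}, 136:79--90, 2015.

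\bibitem[Bon87]{Bon87} J.-M. Bony. Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace. {\em Journ\'ees \'Equations aux d\'eriv\'ees partielles}, 1987.

\bibitem[Bot11]{Bot11} D.~Bothe. On the Maxwell--Stefan approach to multicomponent diffusion. In {\em Parabolic Problems}, pages 81--93. Birkh\"auser, Basel, 2011.

\bibitem[Cer95]{Cer95} C.~Cercignani. Weak solutions of the Boltzmann equation and energy conservation. {\em Appl. Math. Lett.}, 8:53--59, 1995.

\bibitem[DL89]{DL89} R.J. DiPerna and P.-L. Lions. On the Cauchy problem for Boltzmann equations: global existence and weak stability. {\em Ann. of Math.}, 130:321--366, 1989.

\bibitem[Dru22]{Dru22} P.-E. Druet. Incompressible limit for a fluid mixture. arXiv preprint, April 2022.

\bibitem[FLN18]{FLN18} E.~Feireisl, Y.~Lu, and A.~Novotn\'y. Weak-strong uniqueness for the compressible Navier--Stokes equations with a hard-sphere pressure law. {\em Sci. China Math.}, 61:2003--2016, 2018.

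\bibitem[FN17]{FN17} E.~Feireisl and A.~Novotn\'y. {\em Singular Limits in Thermodynamics of Viscous Fluids}. Birkh\"auser, second edition, 2017.

\bibitem[GJJO26]{GJJO26} X.~Gu, S.~Jiang, Q.~Ju, and Y.~Ou. Low Mach number limit of the full Navier--Stokes equations with no-slip boundary conditions and large temperature variations. arXiv:2610.06567, 2026.

\bibitem[GLPS88]{GLPS88} F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis. Regularity of the moments of the solution of a transport equation. {\em J. Funct. Anal.}, 76:110--125, 1988.

\bibitem[GSR04]{GSR04} F.~Golse and L.~Saint-Raymond. The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels. {\em Invent. Math.}, 155:81--161, 2004.

\bibitem[HS17]{HS17} H.~Hutridurga and F.~Salvarani. On the Maxwell--Stefan diffusion limit for a mixture of monatomic gases. {\em Math. Methods Appl. Sci.}, 40:803--813, 2017.

\bibitem[HWWY16]{HWWY16} F.~Huang, Y.~Wang, Y.~Wang, and T.~Yang. Justification of limit for the Boltzmann equation related to Korteweg theory. {\em Quart. Appl. Math.}, 74:719--764, 2016.

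\bibitem[JS13]{JS13} A.~J\"ungel and I.V. Stelzer. Existence analysis of Maxwell--Stefan systems for multicomponent mixtures. {\em SIAM J. Math. Anal.}, 45:2421--2440, 2013.

\bibitem[LT97]{LT97} P.-L. Lions and G.~Toscani. Diffusive limit for finite velocity Boltzmann kinetic models. {\em Rev. Mat. Iberoamericana}, 13:473--513, 1997.

\bibitem[LT13]{LT13} C.~Lattanzio and A.E. Tzavaras. Relative entropy in diffusive relaxation. {\em SIAM J. Math. Anal.}, 45:1563--1584, 2013.

\bibitem[Mor55]{Mor55} D.~Morgenstern. Analytical studies related to the Maxwell--Boltzmann equation. {\em J. Rational Mech. Anal.}, 4:533--555, 1955.

\bibitem[Mur78]{Mur78} F.~Murat. Compacit\'e par compensation. {\em Ann. Scuola Norm. Sup. Pisa}, 5:489--507, 1978.

\end{thebibliography}

\appendix

\section{Existence of admissible solutions}\label{EXI}

The methods of this section are those of \cite{Mor55} and \cite{DL89}; see also \cite{AC89} for delocalised collisions. We include the proofs because we need them for mixtures. The Knudsen number is fixed, and we set $\eps=1$ to shorten the formulas. The right-hand side of \eqref{BEl} is then $G_i-L_if_i$, where
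\begin{align*}
G_i:=\sum_kQ_{ik}^+(f_i,\chi_\ell*f_k)\,,\qquad L_i:=\sum_k\nu_{ik}\,\chi_\ell*n_k\,.
\end{align*}
\begin{lemma}
Assume {\rm (A)}, {\rm (B)} and $\ell>0$, and let $\mathcal X:=L^1(\T\times\R^3;(1+|v|^2)dxdv)^N$. Then \eqref{BEl} has a unique solution in $C([0,\infty[;\mathcal X)$. It is nonnegative, conserves the masses and the total energy, and satisfies \eqref{sym} and \eqref{entropy}.
\end{lemma}
\begin{proof}
By \eqref{pinsker}, $f^0\in\mathcal X$. Since $\chi_\ell$ is bounded and $m_i|v'|^2\leq E$, the gain and loss terms are bounded bilinear maps on $\mathcal X$. Let $\Lambda$ be an upper bound for the $L_i$ on a ball of $\mathcal X$, and add $\Lambda f_i$ to both sides of \eqref{BEl}. The Picard iteration then preserves nonnegativity and \eqref{sym}, and converges for a short time. The collision integrals converge absolutely against $1$ and $|v|^2$. Hence the conservation laws hold, and the solution is global.

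Let $\Phi(y)=y\ln(e+y)$ and $u_i=f_i/M_i$. The quotient $Q_{ik}^+(f_i,\chi_\ell*f_k)/(\nu_{ik}M_i)$ is an average of $u_i(x,v')u_k(x_*,v_*')$ with respect to a probability measure. We use Jensen's inequality, the involution of Section \ref{KIN}, and $\Phi(yy_*)\leq y\Phi(y_*)+y_*\Phi(y)$. They show that
\begin{align*}
\sum_i\iint\Phi(G_i/M_i)\,M_i\,dvdx\leq C_\ell\sum_i\iint\Phi(u_i)\,M_i\,dvdx\,.
\end{align*}
Applied to the iterates, this linear estimate shows that both sides are bounded on bounded time intervals.

Suppose that $f_i^0\geq\alpha M_i$ with $\alpha>0$. Then $u_i\geq\alpha e^{-\Lambda t}$, and $(G_i+L_if_i)|\ln u_i|$ is integrable, because $y\ln^+y_*\leq\Phi(y)+\Phi(y_*)$. The chain rule along characteristics and symmetrisation yield \eqref{entropy}. For general data we use $f_i^0+\alpha M_i$ and let $\alpha\to0$, relying on continuous dependence in $\mathcal X$ and Fatou's lemma.
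\end{proof}

We shall use the averaging lemma in the following form \cite{GLPS88}, \cite{DL89}. If $g^\ell$ and $(\partial_t+v_1\partial_x)g^\ell$ are weakly relatively compact in $L^1_{\rm loc}$, then $\int g^\ell\psi\,dv$ is relatively compact in $L^1_{\rm loc}$ for every $\psi\in C_c(\R^3)$.

\begin{prop}\label{limit}
Every sequence $\ell\to0$ has a subsequence such that $f^\ell(t)\rightharpoonup f(t)$ in $L^1$ for all $t$, while $n_i^\ell\to n_i$ and $j_i^\ell\to j_i$ in $L^1(Q_T)$ for all $T$. The limit is a renormalised solution to \eqref{BE}.
\end{prop}
\begin{proof}
We omit the index $i$, and write $G^\ell,L^\ell$ for the terms associated with $f^\ell$, and $G,L$ for those associated with $f$ and $\ell=0$. By \eqref{entropy} and the energy bound, the families $f^\ell(t)$ and $L^\ell(t)$ are weakly relatively compact in $L^1$. For $K>1$ we have $a'\leq Ka+(a'-a)\ln(a'/a)/\ln K$. Therefore
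\begin{align}\label{arkeryd}
G^\ell\leq K\,L^\ell f^\ell+e^\ell/\ln K\,,\quad\text{ with }e^\ell\text{ bounded in }L^1\,.
\end{align}

Let $\Theta_\delta(y)=y/(1+\delta y)$. By \eqref{arkeryd}, $(\partial_t+v_1\partial_x)\Theta_\delta(f^\ell)$ is weakly relatively compact in $L^1$ on bounded sets. Moreover, $f^\ell-\Theta_\delta(f^\ell)\to0$ in $L^1$ for $\delta\to0$, uniformly in $\ell$ and $t$. The theorem of Arzel\`a--Ascoli yields the weak convergence at all times. The averaging lemma and the energy bound yield the strong convergence of $\int f^\ell\psi\,dv$ for continuous $\psi$ of at most linear growth.

We can thus assume that $L^\ell\to L$ in $L^1$ and almost everywhere. We can also assume that, for almost all $(t,x)$, both $f^\ell$ and $\chi_\ell*f^\ell$ converge to $f$ narrowly as measures in $v$. For $\psi\in C_c(\R^3)$, the function $\int b_{ik}\psi(v')\,d\sigma$ is bounded and continuous in $(v,v_*)$. Hence $\int G^\ell\psi\,dv\to\int G\psi\,dv$ almost everywhere. Together with \eqref{arkeryd}, this gives
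\begin{align}\label{gain}
\frac{G^\ell}{1+\delta L^\ell}\rightharpoonup\frac G{1+\delta L}\quad\text{ in }L^1\text{ for all }\delta>0\,.
\end{align}

We write $g^\sharp(t,x,v)=g(t,x+tv_1,v)$ and $\Pi^\ell(\tau,t)=\exp(-\int_\tau^tL^{\ell\sharp})$. The factors $\Pi^\ell$ are bounded by one and converge almost everywhere to the corresponding $\Pi$, along a subsequence. We claim that
\begin{align}\label{duhamel}
f^\sharp(t)=\Pi(0,t)\,f^0+\int_0^t\Pi(\tau,t)\,G^\sharp(\tau)\,d\tau\,.
\end{align}
This formula is valid for $f^\ell$. We bound $G^\ell$ from below by $G^\ell/(1+\delta L^\ell)$, use \eqref{gain}, and let $\delta\to0$. This proves ``$\geq$'' in \eqref{duhamel}. In the same way, $f^\sharp(t)\geq\Pi(\tau,t)f^\sharp(\tau)$.

For the converse inequality, let $r_\delta(y)=\Theta_\delta(y)-y\Theta_\delta'(y)$, so that $0\leq r_\delta(y)\leq\min\{y-\Theta_\delta(y),1/\delta\}$. Then
\begin{align*}
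\Theta_\delta(f^\ell)^\sharp(t)=\Pi^\ell(0,t)\,\Theta_\delta(f^0)+\int_0^t\Pi^\ell(\tau,t)\big(\Theta_\delta'(f^\ell)\,G^\ell+L^\ell\,r_\delta(f^\ell)\big)^\sharp d\tau\,.
\end{align*}
Dividing by $1+L^\ell$ and using \eqref{gain}, we see that weak limits of $\Theta_\delta'(f^\ell)G^\ell$ do not exceed $G$. Weak limits $\tilde r_\delta$ of $r_\delta(f^\ell)$ satisfy $0\leq\tilde r_\delta\leq f$, and tend to zero almost everywhere along a sequence $\delta\to0$. On almost every characteristic, $\Pi(\tau,t)L^\sharp\tilde r_\delta^\sharp$ is dominated by the integrable function $L^\sharp(\tau)f^\sharp(t)$. Letting first $\ell\to0$ and then $\delta\to0$, we obtain ``$\leq$''.

By \eqref{duhamel}, $f^\sharp$ is absolutely continuous on almost every characteristic, with derivative $(G-Lf)^\sharp$. The chain rule gives $(\partial_t+v_1\partial_x)\ln(1+f)=(G-Lf)/(1+f)$. Integrating this identity shows that $G/(1+f)$ is locally integrable, as is $Lf/(1+f)$. Thus $f$ is a renormalised solution.
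\end{proof}

\section{Proof of the relative energy inequality}\label{BAL}

We prove Proposition \ref{balance}. With $w_{ik}(x,x_*):=\eps^{-1}(j_i(x)n_k(x_*)-n_i(x)j_k(x_*))$, the moment equations of \eqref{BEl} are
\begin{align}\label{momentsl}
\eps\,\partial_tn_i+\partial_xj_i=0\,,\qquad \eps\,m_i\partial_tj_i+\partial_xp_i=-\sum_k\kappa_{ik}\int_\T\chi_\ell(x-x_*)\,w_{ik}\,dx_*\,.
\end{align}
They hold for $\ell>0$ and for solutions of type (II), since the collision terms are integrable against $1+|v|^2$. It follows that
\begin{align*}
\partial_xY=\chi_\ell*n\,,\quad \eps\,\partial_tY=-\chi_\ell*j\,,\quad \partial_xZ=\chi_\ell*\varrho-\varrho^\infty\,,\quad \eps\,\partial_tZ=-\chi_\ell*\fm+\eps\,\fm^\infty\,.
\end{align*}
In both cases $Y$ and $Z$ are Lipschitz continuous, and can be used in test functions. Testing \eqref{momentsl} with $\mu_i(t,Y)$, $U_i$ and $Z$, we obtain that
\begin{align}
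\frac d{dt}\int n_i\,\mu_i(Y)\,dx&=\int n_i\,\dot\mu_i(Y)\,dx+\sum_k\iint_\ell w_{ik}\,\mu_i'(Y(x))\,,\label{B1}\\
\eps\frac d{dt}\int m_ij_iU_i\,dx&=\int(p_iU_i'+\eps\,m_ij_i\dot U_i)\,dx-\sum_k\kappa_{ik}\iint_\ell w_{ik}\,U_i(x)\,,\label{B2}\\
\eps\frac d{dt}\int\fm\,Z\,dx&=\int\big(\cB(\bar f)-\varrho^\infty p+\eps\,\fm\,\fm^\infty\big)dx-\sum_{i,k}\kappa_{ik}\iint_\ell w_{ik}\,Z(x)\,.\label{B3}
\end{align}
In \eqref{B3} we used that $\int g\,(\chi_\ell*\tilde g)\,dx=\int(\omega_\ell*g)(\omega_\ell*\tilde g)\,dx$. For $\ell=0$, the claims follow at once from these identities and \eqref{entropy}.

Let $\ell>0$. By \eqref{entropy}, the densities $n(t,\cdot)$ are equi-integrable, uniformly in $t$ and $\ell$. Hence each of the functions $\mu_i'(Y)$, $\dot\mu_i(Y)$, $U_i$, $U_i'$, $\varrho^\infty$ and $Z$ oscillates by at most $o_\ell$ on intervals of length $\ell$. Let $A$ be one of them. The mass and energy bounds give
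\begin{align*}
\Big|\int(n_i-\bar n_i)A\,dx\Big|+\Big|\int(p_i-\bar p_i)A\,dx\Big|\leq o_\ell\,.
\end{align*}
Since $\chi_\ell(x-x_*)=\int_\T\omega_\ell(y-x)\,\omega_\ell(y-x_*)\,dy$, we also have
\begin{align}\label{replace}
\Big|\iint_\ell w_{ik}\,A(x)-\int W_{ik}(\bar f)\,A\,dx\Big|\leq o_\ell\,\mathcal W\,,\qquad \mathcal W:=\sum_{i,k}\iint_\ell|w_{ik}|\,.
\end{align}

It remains to bound $\mathcal W$. Lemma \ref{flux}, applied to $f_i(x)$ and $f_k(x_*)$, yields
\begin{align*}
\mathcal W\leq\eps^{-2}D^\ell+C\int\cB(\bar f)\,dx\,.
\end{align*}
We integrate \eqref{B3} in time, and use \eqref{replace} together with $\sum_{i,k}\kappa_{ik}W_{ik}=0$. With a constant $K$ depending on the data but not on $\ell$,
\begin{align*}
\int_0^T\!\!\int\cB(\bar f)\,dxdt\leq K+o_\ell\int_0^T\mathcal W\,dt\,.
\end{align*}
Both integrals are finite for fixed $\ell>0$. In view of \eqref{entropy}, the last two inequalities show that $\int_0^T\mathcal W\,dt$ stays bounded for $\ell\to0$. Thus the time integral of every error in \eqref{replace} is $o_\ell$, and \eqref{B3} gives \eqref{virial}.

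Finally, $(a'-a)\ln(a'/a)$ is jointly convex in $(a,a')$, so that $D^\ell\geq\int D(\bar f)\,dx$ by Jensen's inequality. We integrate \eqref{B1} and \eqref{B2} in time, sum over $i$, and subtract the results from \eqref{entropy}. This proves \eqref{REI}.

\end{document}
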